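\documentclass[oneside,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\hc}{\mathbf H^2_{\mathbb C}}
\newcommand{\w}{\mathbf w}
\newcommand{\ttt}{\mathbf t}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\area}{Area}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{rk}[theo]{Remark}

\title{Plane quadrilaterals and fundamental polyhedra for Deligne-Mostow lattices in $PU(2,1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of Pasquinelli's theorem, which provides a fundamental polyhedron and a presentation for each Deligne-Mostow lattice in $PU(2,1)$ with 2-fold symmetry.
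We view a point of the complex hyperbolic plane as a Euclidean quadrilateral.
The polyhedron is then described by linear inequalities in the angles of two triangles, and its side pairings permute these angles.
One argument covers all thirteen groups, including the degenerate cases, and discreteness is not assumed.
\end{abstract}

\section{Introduction}

The lattices of Deligne and Mostow \cite{DM,Mos} are monodromy groups of hypergeometric functions.
Thurston \cite{Thu} recovered them from flat metrics on the sphere with prescribed cone angles, the area providing the invariant Hermitian form.
Five cone points give lattices in $PU(2,1)$, and these fall into two families, according to whether three of the cone angles agree or only two.

For the family with 3-fold symmetry, fundamental polyhedra are due to Deraux, Falbel and Paupert \cite{DFP}, Parker \cite{Par}, Boadi and Parker \cite{BP} and Pasquinelli \cite{Pas16}.
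The thirteen groups with 2-fold symmetry were treated by Pasquinelli in \cite{Pas}, where three polyhedra of Parker's type are joined into a polyhedron $D$.
Her proof computes the vertices in several coordinate systems, determines the intersections of the bisectors containing the sides, and applies the Poincar\'e polyhedron theorem, with fourteen cycles of ridges.
Some of the groups require a modified construction.

The aim of this note is to prove the same theorem by plane geometry.
Cut the sphere along shortest paths from one cone point to the other four, and lay it flat.
The four copies of the first point form a quadrilateral, and the other cone points are the centres of four discs, each having a side of the quadrilateral as a chord.
We show that Parker's polyhedron is the set where each disc avoids the two remaining vertices.
By the inscribed angle theorem, this is a linear condition on angles.
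There are only four types of ridge, and in each case it suffices to add up dihedral angles.
We need no table of vertices, no theory of bisectors and no study of the cusps.
We use neither the Poincar\'e polyhedron theorem nor the theorems of Deligne, Mostow and Thurston, and from \cite{Pas} we take only definitions.

Several ideas come from earlier work.
The cut is Alexandrov's star unfolding \cite{AO}, which Fillastre \cite{Fil} uses to give charts on Thurston's space.
Weber's thesis \cite{Web}, known to us only through the description in \cite{Sch}, also approaches these spaces through star-shaped trees.
Angles of Delaunay triangulations serve as coordinates in the work of Bowditch \cite{Bow} and Rivin \cite{Riv}.
Our eight inequalities are a plane form of the comparisons of distances to complex lines in \cite{Par,Pas}.
The last step follows the classical proof of Poincar\'e's theorem \cite{EP}, with a total angle condition as in \cite{AG,AGS}.

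Section \ref{sec:general} describes the quadrilaterals, the moves and the polyhedron, without any symmetry assumption.
Section \ref{sec:case} lists the thirteen groups and checks that our polyhedron and side pairings are those of \cite{Pas}.
Section \ref{sec:main} states and proves the main theorem.

\section{The general construction}\label{sec:general}

Fix five \emph{weights} $a_0,a_1,a_2,a_3,a_*\in(0,\pi)$ with sum $2\pi$.
The corresponding cone angles are $2(\pi-a_j)$.
Numerical indices are taken mod 4, and $\sigma_j=\sin a_j$.
We assume that $a_0,\dots,a_3$ can be split into two pairs, each with sum less than $\pi$.

\subsection{Configurations}

A \emph{configuration} is a quadruple of points $z_0,z_1,z_2,z_3\in\C$, up to translation.
We record it by the vector $\w$ of its sides $w_j=z_{j+1}-z_j$, which have sum zero.
Let $\rho_j$ be the rotation through $2a_j$ taking $z_j$ to $z_{j+1}$.
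Its centre $v_j$ satisfies
\begin{equation}\label{eq:centre}
v_j-z_j=\frac{ie^{-ia_j}}{2\sigma_j}\,w_j,\qquad v_j-z_{j+1}=\frac{ie^{ia_j}}{2\sigma_j}\,w_j .
\end{equation}
Let $\Omega_j$ be the closed disc with centre $v_j$ and radius $r_j=|w_j|/2\sigma_j$, which has $w_j$ as a chord.
The inscribed angle theorem gives the following test.
\begin{quote}
$(\ast)$\quad A point on the left of $w_j$ is outside $\Omega_j$ if and only if it sees $w_j$ under an angle less than $a_j$.
For a point on the right, the bound is $\pi-a_j$.
\end{quote}

The signed area of the octagon $z_0v_0z_1v_1z_2v_2z_3v_3$ is the Hermitian form
\begin{equation}\label{eq:area}
\area(\w)=\tfrac12\im(\bar w_0w_1+\bar w_2w_3)-\tfrac14\sum_j|w_j|^2\cot a_j .
\end{equation}
Folding this octagon at the $v_j$ gives the flat sphere of the introduction, but we will not use this.

To diagonalise the form, put $\phi=\pi-a_0-a_1$, $\theta=\pi-a_2-a_3$ and $f=z_2-z_0$, and suppose that $\theta,\phi\ne0$.
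Let $o$ and $o'$ be the centres of the rotations $\rho_1\rho_0$ and $\rho_3\rho_2$.
If the origin is the midpoint of $z_0z_2$, then $o=-\frac i2f\cot\phi$ and $o'=\frac i2f\cot\theta$.
Set $\ttt=(t_1,t_2,t_3)=(o-v_1,\ v_2-o',\ o-o')$.
From \eqref{eq:centre} and the identity $\sin(x+y)=e^{\mp iy}\sin x+e^{\pm ix}\sin y$ we get
\begin{equation}\label{eq:t}
\begin{aligned}
2it_1&=\frac{e^{-i\phi}f}{\sin\phi}+\frac{e^{ia_1}w_1}{\sigma_1}
=\frac{e^{-i\phi}w_0+(\sigma_0/\sigma_1)w_1}{\sin\phi},
& o-v_0&=\frac{\sigma_1}{\sigma_0}e^{i\phi}t_1,\\
2it_2&=\frac{e^{i\theta}f}{\sin\theta}-\frac{e^{-ia_2}w_2}{\sigma_2}
=-\frac{(\sigma_3/\sigma_2)w_2+e^{i\theta}w_3}{\sin\theta},
& v_3-o'&=\frac{\sigma_2}{\sigma_3}e^{-i\theta}t_2,\\
2it_3&=(\cot\theta+\cot\phi)f .
\end{aligned}
\end{equation}
Expanding the squares shows that
\begin{equation}\label{eq:diag}
\area=\frac{\sin\theta\sin\phi}{\sin(\theta+\phi)}|t_3|^2-\frac{\sigma_2\sin\theta}{\sigma_3}|t_2|^2-\frac{\sigma_1\sin\phi}{\sigma_0}|t_1|^2 .
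\end{equation}
So the signature is $(1,2)$ when $\theta,\phi>0$.
The moves below show that it does not depend on the ordering of the weights.
Thus each ordering has its own complex hyperbolic plane $\hc$, made of the configurations of positive area up to complex scalars.
We identify orderings and configurations that differ by a cyclic renumbering.

\subsection{Moves}

The move $m_j^+$ replaces $z_{j+1}$ by $\rho_j^{-1}z_{j+2}$ and exchanges the weights $a_j$ and $a_{j+1}$.
It replaces the centres $(v_j,v_{j+1})$ by $(\rho_j^{-1}v_{j+1},v_j)$, so we say that $v_j$ \emph{jumps forward} over its neighbour.
The new side in position $j$ is $e^{-2ia_j}w_{j+1}$.
The move cuts the piece $v_jz_{j+1}v_{j+1}z_{j+2}$ off the octagon and turns it by $\rho_j^{-1}$.
Hence it preserves $\area$, and it is an isometry between the planes of the two orderings.

The \emph{backward jump} $m_j^-$ replaces $z_j$ by $\rho_jz_{j-1}$ and exchanges $a_{j-1}$ and $a_j$.
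The moves $m_j^+$ and $m_{j+1}^-$ are inverse to each other.

\begin{lemma}\label{lem:rel}
As projective maps, the moves have the following properties.
\begin{enumerate}
\item[\rm(I)] The moves $m_j^+$ and $m_{j+2}^+$ commute.
\item[\rm(II)] Three consecutive forward jumps of one centre give the identity.
\item[\rm(III)] If $n=2\pi/(\pi-a_j-a_{j+1})$ is a positive integer, which is even unless $a_j=a_{j+1}$, then applying $m_j^+$ $n$ times gives the identity.
\item[\rm(IV)] If $n=\pi/(\pi-a_j-a_*)$ is a positive integer, then $3n$ consecutive backward jumps over the centre of weight $a_j$ give the identity.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $j=0$.
In (I), one move changes only $z_1$ and the other only $z_3$, and neither uses the vertex changed by the other.
The composition in (II) sends $\w$ to $e^{-2ia_0}(w_1,w_2,w_3,w_0)$.

For (III), the move $m_0^+$ fixes $z_0,z_2,z_3$ and acts on $z_1$ by an affine map with linear part $-e^{-2ia_0}$.
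So two moves rotate $z_1$ through $2(\pi-a_0-a_1)$, and if $a_0=a_1$ one move rotates it through half of this angle.

For (IV), the move $m_1^-$ followed by a renumbering is
\begin{equation}\label{eq:P}
\w\longmapsto(e^{2ia_1}w_0,\ w_2,\ w_3,\ w_0+w_1-e^{2ia_1}w_0).
\end{equation}
Three such moves fix the plane $w_0=0$ pointwise and multiply $w_0$ by $e^{2i(a_1+a_2+a_3)}=e^{2\pi i/n}$.
Here $n\ge2$, so this linear map has order $n$.
\end{proof}

\subsection{The polyhedron}

To the eight moves $m=m_j^\pm$ we attach the eight functions $h_m=h_j^\pm$ given by
\[
h_j^+=|z_{j+2}-v_j|^2-r_j^2,\qquad h_j^-=|z_{j-1}-v_j|^2-r_j^2 .
\]
Let $C^\circ\subset\hc$ be the set where all eight are positive, that is, where each disc $\Omega_j$ avoids the two vertices not on $w_j$.
The polyhedron $C$ is the closure of $C^\circ$ in $\hc$.

A move changes the radius of the jumping centre and keeps the other three radii.
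For the positive definite form $E=\sum r_j^2$ this gives
\begin{equation}\label{eq:E}
h_m(\w)=E(m\w)-E(\w).
\end{equation}
We say that $\w$ and $m\w$ are \emph{paired} if each lies in the polyhedron of its ordering.
In that case \eqref{eq:E}, applied to $m$ and to $m^{-1}$, gives $h_m(\w)=0$.
So paired points have the same radii up to order, and a point of $C^\circ$ is paired with nothing.

All these definitions are invariant under cyclic renumbering.
They are also invariant under the reflection $z_j\mapsto\bar z_{-j}$, which reverses the ordering and exchanges forward and backward jumps.
We use these symmetries to reduce the number of cases.

\subsection{The combinatorial structure of the polyhedron}

Write $|\gamma|=\gamma_0+\gamma_1+\gamma_2+\gamma_3$ and consider the convex polytope
\[
\Delta=\{\gamma\in\mathbb R^4:\ 0\le\gamma_j\le a_j,\ \ \gamma_0+\gamma_1\le\pi,\ \ \gamma_2+\gamma_3\le\pi,\ \ |\gamma|\ge\pi\}.
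\]
It has non-empty interior, because $\sum_ja_j=2\pi-a_*>\pi$.
Call $\gamma$ \emph{non-degenerate} if all $\gamma_j>0$ and both $\gamma_0+\gamma_1$ and $\gamma_2+\gamma_3$ are less than $\pi$.
Then let $q(\gamma)$ be the configuration made of two counterclockwise triangles $z_0z_1z_2$ and $z_2z_3z_0$, with angle $\gamma_j$ opposite $w_j$.
Explicitly,
\[
w_0=\frac{e^{-i\gamma_1}\sin\gamma_0}{\sin(\gamma_0+\gamma_1)}\,f,\qquad
w_2=-\frac{e^{-i\gamma_3}\sin\gamma_2}{\sin(\gamma_2+\gamma_3)}\,f .
\]

The map $q$ extends continuously to $\Delta$, with values in the projective plane.
Indeed, the formulas apply unless one of the two partial sums is $\pi$.
Near a point of $\Delta$ with $\gamma_0+\gamma_1=\pi$, the ratio $w_0/f$ tends to infinity, while $w_2/f$ stays bounded because $a_2+a_3<\pi$.
So the limit is $[1:-1:0:0]$, and the other case is symmetric.

Define $\Delta'$ and $q'$ in the same way, using the diagonal $z_1z_3$.
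If $\gamma$ is non-degenerate and $|\gamma|=\pi$, the quadrilateral is convex and inscribed in a circle, and $q(\gamma)=q'(\gamma)$.

Four times the area of a triangle is the sum, over its sides, of the squared length times the cotangent of the opposite angle.
So if $\beta_1,\beta_3$ are the angles of the quadrilateral $q(\gamma)$ at $z_1,z_3$, then
\begin{equation}\label{eq:cot}
4\area=\sum_j|w_j|^2(\cot\gamma_j-\cot a_j)+|f|^2(\cot\beta_1+\cot\beta_3).
\end{equation}
Since $\beta_1+\beta_3=2\pi-|\gamma|\le\pi$, every term is non-negative.

\begin{prop}\label{prop:angles}
\begin{enumerate}
\item[\rm(a)] Let $\gamma\in\Delta$ be non-degenerate.
At $q(\gamma)$ all eight functions are non-negative.
The function $h_0^+$ vanishes exactly when $\gamma_0=a_0$, and $h_0^-$ vanishes exactly when $\gamma_0=a_0$ and $|\gamma|=\pi$.
The same holds for the pairs $(h_1^-,h_1^+)$, $(h_2^+,h_2^-)$, $(h_3^-,h_3^+)$ and the angles $\gamma_1,\gamma_2,\gamma_3$.
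\item[\rm(b)] $C=\bigl(q(\Delta)\cup q'(\Delta')\bigr)\cap\hc$.
\item[\rm(c)] The set $C^\circ$ is connected, and each $h_m$ vanishes at some point of $C$ where the other seven do not.
\end{enumerate}
\end{prop}

\begin{proof}
(a) The claim for $h_0^+$ is $(\ast)$.
For $h_0^-$ we must locate $z_3$.
The angle of the quadrilateral at $z_0$ is $\gamma_1+\gamma_2$.
Suppose that it is less than $\pi$, as is always the case when $|\gamma|=\pi$.
Then $z_3$ is on the left of $w_0$.
Since $\beta_1+\beta_3\le\pi$, it is not inside the circle $z_0z_1z_2$.
So it sees $w_0$ under an angle at most $\gamma_0$, with equality exactly when $|\gamma|=\pi$.
If instead $\gamma_1+\gamma_2\ge\pi$, then $z_3$ is on the right of $w_0$ or on its extension, and it sees $w_0$ under an angle at most
\[
\gamma_1+\gamma_2-\pi\le a_1+a_2-\pi<\pi-a_0 .
\]
In both cases $(\ast)$ gives the claim.

(b) By (a) and \eqref{eq:cot}, $q$ and $q'$ send the interiors of $\Delta$ and $\Delta'$ into $C^\circ$.
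By compactness, it remains to show that any $\w\in C^\circ$ lies in $q(\Delta)\cup q'(\Delta')$.

The vertices of $\w$ are distinct, and none lies on a side other than its own two.
Opposite sides are disjoint, since the affine function $(|z-v_0|^2-r_0^2)-(|z-v_2|^2-r_2^2)$ is negative at $z_0,z_1$ and positive at $z_2,z_3$.
So the quadrilateral is simple.
Two of its opposite angles have sum at most $\pi$, say those at $z_1$ and $z_3$.
Then the diagonal $z_0z_2$ cuts it into two triangles with the same orientation, whose angles satisfy $|\gamma|\ge\pi$.
If they were clockwise, $(\ast)$ would give $\gamma_j<\pi-a_j$, and
\[
4\area=-\sum_j|w_j|^2(\cot\gamma_j+\cot a_j)-|f|^2(\cot\beta_1+\cot\beta_3)<0 .
\]
So they are counterclockwise, and $(\ast)$ gives $\gamma\in\Delta$.

(c) The images of the two interiors are connected, and their union is dense in $C^\circ$.
Both accumulate at the point of $C^\circ$ with angles $\gamma_j=\pi a_j/(2\pi-a_*)$.
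For the last claim, take $\gamma_0=a_0$ and let $\gamma_0+\gamma_1$ and $\gamma_2+\gamma_3$ be slightly less than their maxima, with all other inequalities strict.
Then only $h_0^+$ vanishes.
\end{proof}

Let $Z\subset C$ be the set where at least three of the $h_m$ vanish.
We will be able to ignore it.
The \emph{wall} of $m$ is the closure of $\{h_m=0\}\cap(C\setminus Z)$, and a point of $C\setminus Z$ on two walls is a \emph{ridge point}.

\begin{prop}\label{prop:ridges}
\begin{enumerate}
\item[\rm(a)] The set $Z$ lies in a finite union of points and smooth arcs.
\item[\rm(b)] Near a point of $C\setminus Z$ on one wall, $C$ is a smooth half-space.
Near a ridge point it is a smooth wedge, with dihedral angle in $(0,\pi)$.
Up to symmetry the ridge points have four types, listed below with $\delta_j=a_j-\gamma_j$.
\[
\begin{array}{|c|l|l|c|}
\hline
\text{Type}&\text{Equations}&\text{Walls}&\text{Dihedral angle}\\ \hline
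\mathrm{I}&\gamma_0=a_0,\ \gamma_2=a_2\ (\text{or }\gamma_3=a_3)&m_0^+,\ m_2^+\ (\text{or }m_3^-)&\\
\mathrm{II}&\gamma_0=a_0,\ |\gamma|=\pi&m_0^+,\ m_0^-&\\
\mathrm{III}&\gamma_0=a_0,\ \gamma_1=a_1&m_0^+,\ m_1^-&\pi-a_0-a_1\\
\mathrm{IV}&\gamma_0=0,\ |\gamma|=\pi&m_1^-,\ m_3^+&\delta_1+\delta_3\\ \hline
\end{array}
\]
\item[\rm(c)] If $\w\in C\setminus Z$ and $h_m(\w)=0$, then $\w$ is paired with $m\w$, which is a point of the same type.
Its angles are those of $\w$, permuted along with the weights.
\item[\rm(d)] The equivalence relation generated by pairing has finite classes.
\end{enumerate}
\end{prop}

\begin{proof}
By symmetry we may write $\w=q(\gamma)$.
We distinguish cases by the number of vanishing sides.

\emph{No side vanishes.}
Then $\gamma$ is non-degenerate, and the angles are smooth coordinates near $\w$.
By Proposition \ref{prop:angles}(a), $\w\in Z$ exactly when at least three of the five equations $\gamma_j=a_j$ and $|\gamma|=\pi$ hold.
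Any three of them are independent, so they define a line.
Two equations give types I, II and III.

If $|\gamma|>\pi$, then $C$ is locally given by one or two inequalities $\gamma_j\le a_j$.
In type II, fix $z_0,z_1$ and use $z_2,z_3$ as coordinates.
Then $C$ is locally given by the condition that neither is in the interior of the fixed disc $\Omega_0$, so it is again a wedge.
In type III, fix $z_0,z_2$ and use the holomorphic coordinates $z_1,z_3$.
The two walls are the lines $z_0z_1$ and $z_2z_1$ in the first coordinate, and they meet at the angle $\pi-a_0-a_1$.

Now suppose that $h_m(\w)=0$.
When $|\gamma|=\pi$ we may use either diagonal, so by symmetry $m=m_0^+$ and $\gamma_0=a_0$.
Then $z_0,z_1,z_2$ lie on the circle $\partial\Omega_0$ and cut out consecutive arcs $2\gamma_0$ and $2\gamma_1$.
The move slides $z_1$ along this circle and exchanges the two arcs.
So $m\w=q(\gamma_1,\gamma_0,\gamma_2,\gamma_3)$, which proves (c).
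The class of $\w$ therefore consists of images under $q$ or $q'$ of permutations of $\gamma$, and it is finite.

\emph{One side vanishes}, say $w_0$.
Then $\gamma_0=0$ and $\w$ is a triangle, which depends only on $\gamma_2$ and $\gamma_3$.
We may decrease $\gamma_1$ until $|\gamma|=\pi$, so that $\gamma_1,\gamma_2,\gamma_3$ are the angles of the triangle.
We have $h_1^-=h_3^+=0$ and $h_0^\pm>0$, and each of the other four functions has the sign of one of $\delta_1,\delta_2,\delta_3$.
So $\w\in Z$ exactly when some $\delta_j$ with $j\neq0$ vanishes, and this defines three arcs.
Otherwise $\w$ has type IV, and
\begin{equation}\label{eq:delta}
\delta_1+\delta_2+\delta_3=\pi-a_0-a_* .
\end{equation}
With a dot for the Euclidean inner product,
\[
h_1^-=2w_0\cdot(v_1-z_1)+|w_0|^2,\qquad h_3^+=-2w_0\cdot(v_3-z_0)+|w_0|^2 .
\]
By \eqref{eq:centre}, the angle from $v_1-z_1$ to $v_3-z_0$ is $\gamma_2+a_1+a_3-\pi=\delta_1+\delta_3$, which lies in $(0,\pi)$.
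Since $w_0$ is a holomorphic coordinate normal to the ridge, this is the dihedral angle.
By \eqref{eq:P}, the move $m_1^-$ only renumbers the sides of the triangle, and $m_3^+$ is symmetric.
This proves (c).
A triangle is determined up to reflection by its side lengths, and pairing permutes these, which proves (d).

\emph{Two sides vanish.}
There are at most six such points for each ordering.
They lie in $Z$, and they are paired only with each other.
\end{proof}

Finally we see when ridges disappear.
The polytope $\Delta$ is a truncation of the simplex $\{\gamma_j\le a_j,\ |\gamma|\ge\pi\}$, and the degenerations record which truncations take place.

\begin{prop}\label{prop:collapse}
\begin{enumerate}
\item[\rm(a)] There is a ridge of type {\rm IV} in $w_0=0$ if and only if $a_0+a_*<\pi$.
Otherwise it collapses to the point $v_1=v_2=v_3$.
\item[\rm(b)] There is a ridge of type {\rm III} between the walls of $m_0^+$ and $m_1^-$ if and only if $a_0+a_1<\pi$.
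Otherwise it collapses to the point $[1:-1:0:0]$.
\end{enumerate}
In both cases the point is in $\hc$ if the sum exceeds $\pi$, and in $\partial\hc$ if the sum equals $\pi$.
\end{prop}

\begin{proof}
(a) The simplex has a vertex at $(a_0+a_*-\pi,a_1,a_2,a_3)$.
If $a_0+a_*<\pi$, the facet $\gamma_0=0$ cuts it off, and the image of this facet is the ridge.
Otherwise \eqref{eq:delta} has no positive solution, and the vertex belongs to $\Delta$.
Its image is inscribed in a circle with centre $v_1=v_2=v_3$.
The only term of \eqref{eq:cot} that survives is the one with $j=0$.
It is positive if $\gamma_0>0$, and it is absent if $\gamma_0=0$, when the configuration is a triangle.

(b) If $a_0+a_1<\pi$, the ridge is the image of the face $\gamma_0=a_0$, $\gamma_1=a_1$.
Otherwise this face is cut off by, or contained in, the face $\gamma_0+\gamma_1=\pi$, which $q$ sends to $[1:-1:0:0]$.
By \eqref{eq:area}, this vector has area $-\sin(a_0+a_1)/4\sigma_0\sigma_1$.
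\end{proof}

\section{The polyhedron for 2-fold symmetry}\label{sec:case}

\subsection{The lattices}

Each group is specified by a triple $(p,k,p')$.
With $\alpha=\pi/2+\pi/p'$, its weights are $a,b,b,c,a_*$, where
\[
a=\alpha-\frac\pi k,\qquad b=\pi-\alpha,\qquad c=\alpha-\frac\pi p,\qquad a_*=\frac\pi p+\frac\pi k .
\]
Then $\pi-b-c=\pi/p$, $\pi-a-b=\pi/k$ and $\pi-2b=2\pi/p'$.
The remaining parameters are defined by
\[
\frac\pi{k'}=\pi-a-c,\qquad \frac\pi l=\pi-a_*-b,\qquad \frac\pi{l'}=\pi-a_*-c,\qquad \frac\pi d=\pi-a_*-a .
\]
The thirteen groups are the columns of the following table.
All the parameters are integers or infinite.
\[
\begin{array}{|c|ccccccccccccc|}
\hline
p&6&10&12&18&4&4&4&3&3&2&2&2&3\\
k&6&10&12&18&4&4&4&3&3&6&4&3&4\\
p'&3&5&6&9&3&5&6&4&3&6&3&3&4\\ \hline
k'&-3&-5&-6&-9&-6&10&6&6&\infty&3&12&6&12\\
l&2&2&2&2&3&5&6&12&6&\infty&12&\infty&6\\
l'&\infty&5&4&3&-12&20&12&-12&-6&6&-12&-6&\infty\\
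d&\infty&5&4&3&-12&20&12&-12&-6&-6&-3&-3&-12\\ \hline
\end{array}
\]

We treat $a,b,c$ as distinct labels even when their values agree, and we always renumber so that $a$ is in position 0.
There are three cyclic orderings,
\[
\mathbf 1=(a,b,b,c),\qquad \mathbf 2=(a,c,b,b),\qquad \mathbf 3=(a,b,c,b),
\]
with polyhedra $C_1,C_2,C_3$.
We name the moves
\[
R_1=m_2^+,\qquad R_2=m_1^+,\qquad J=m_0^+,\qquad P=m_1^- .
\]
Their inverses are $m_3^-$, $m_2^-$, $m_0^-$ and $m_3^+$.
The move $R_1$ exchanges $\mathbf 1$ and $\mathbf 3$, the move $R_2$ exchanges $\mathbf 2$ and $\mathbf 3$, and both $P$ and $J$ act as $\mathbf 1\to\mathbf 3\to\mathbf 2\to\mathbf 1$.
The group $\Gamma$ consists of the isometries given by all compositions of moves from $\mathbf 3$ to $\mathbf 3$.

\subsection{The fundamental polyhedron}\label{sec:D}

Identify the three planes by means of $R_1\colon\mathbf 3\to\mathbf 1$ and $R_2\colon\mathbf 2\to\mathbf 3$, and put
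\[
D=C_3\cup R_1^{-1}C_1\cup R_2C_2 .
\]
Under this identification every move becomes an element of $\Gamma$, which we name as follows.
The coincidences in the table are proved in Lemma \ref{lem:pres}.
\begin{equation}\label{eq:names}
\begin{array}{|c|cccc|}
\hline
&R_1&R_2&P&J\\ \hline
\text{from }\mathbf 1&B_1&R_0&Q&K\\
\text{from }\mathbf 2&R_0&I&I&A_0\\
\text{from }\mathbf 3&I&B_2&Q&K\\ \hline
\end{array}
\end{equation}
The entries $I$ are the jumps of $c$, and their walls are the ones along which the three pieces are joined.
For $T\ne I$, the \emph{side} $S(T)$ of $D$ is the union of the walls whose move becomes $T$.
By Proposition \ref{prop:ridges}(c), $T$ maps $S(T)$ onto $S(T^{-1})$.
We write $F(T,T')$ for the ridge along which $S(T)$ and $S(T')$ meet.

\subsection{Comparison with Pasquinelli's coordinates}

We check that these are the objects of \cite{Pas}.
Her configuration $(\alpha,\beta,\theta,\phi)$ is our ordering with $a_1=\pi-\alpha$ and $a_2=\pi-\beta$, and her Hermitian form is \eqref{eq:diag}.

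\paragraph{The moves.}
The moves $m_0^+$ and $m_2^+$, without renumbering, fix $o$ and $o'$.
By \eqref{eq:t}, the first multiplies $t_1$ by $e^{i\phi}\sigma_1/\sigma_0$ and the second multiplies $t_2$ by $e^{i\theta}\sigma_2/\sigma_3$.
So $m_2^+$ is her matrix $R_1$, and $m_0^+$ applied twice is her $A_1=\operatorname{diag}(e^{2i\phi},1,1)$.
With $\tilde\phi=\phi+a_1-a_2$ and $\tilde\theta=\theta+a_2-a_1$, her matrix $R_2$ sends $\ttt$ to $\tilde\ttt$, where
\begin{align*}
\tilde t_1\sin\tilde\phi&=-e^{-ia_1}\bigl(\sigma_1e^{-i\phi}t_1+\sigma_0(t_2-t_3)\bigr),\\
\tilde t_2\sin\tilde\theta&=-e^{-ia_2}\bigl(\sigma_2e^{-i\theta}t_2+\sigma_3(t_1-t_3)\bigr),\\
\tilde t_3\sin\tilde\theta\sin\tilde\phi&=t_3\sin\theta\sin\tilde\phi-\sin(\theta+\phi)\bigl(\sigma_1e^{-ia_2}t_1+\sigma_2e^{-ia_1}(t_2-t_3)\bigr).
\end{align*}
Substitute \eqref{eq:t} and multiply by $2ie^{i(a_2-a_1)}$.
With $\tilde w_1=e^{-2ia_1}w_2$ and $\tilde w_2=w_1+w_2-\tilde w_1$, the right-hand sides become
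\[
e^{-i\tilde\phi}w_0+\frac{\sigma_0}{\sigma_2}\tilde w_1,\qquad
-\frac{\sigma_3}{\sigma_1}\tilde w_2-e^{i\tilde\theta}w_3,\qquad
\sin(\theta+\phi)(w_0+\tilde w_1).
\]
This is \eqref{eq:t} for $m_1^+\w=(w_0,\tilde w_1,\tilde w_2,w_3)$, so the two maps $R_2$ agree.
Lemma \ref{lem:rel}(II) gives $P=R_1R_2$, and $P^{-1}J=A_1$ by definition.
So all the moves agree, and \eqref{eq:names} gives her side pairings
\[
B_1=R_1R_1,\quad B_2=R_2R_2,\quad R_0=R_2R_1R_2^{-1},\quad Q=PR_1,\quad K=JR_1,\quad A_0=R_2A_1R_2^{-1}.
\]

\paragraph{The polyhedron.}
Suppose that $\theta,\phi>0$ and normalise $t_3=1$.
The line $oo'$ is the perpendicular bisector of $z_0z_2$, and $z_2$ is on the side $\im(z-o)>0$.
The positivity of $h_0^+,h_1^-,h_2^+,h_3^-$ says that $v_1,v_2$ are on this side and $v_0,v_3$ are on the other.
By \eqref{eq:t}, this means
\[
\arg t_1\in(-\phi,0),\qquad\arg t_2\in(0,\theta).
\]
The map $P^{-1}$ is the renumbering $(w_3,w_0,w_1,w_2)$ followed by $m_0^+$.
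So if $\phi'=\pi-a_3-a_0$ and $\theta'=\pi-a_1-a_2$ are positive, the other four inequalities say that $\mathbf s=P^{-1}\ttt$, normalised in the same way, satisfies
\[
\arg s_1\in(0,\phi'),\qquad\arg s_2\in(0,\theta').
\]
These four conditions are the definition of $D(\alpha,\beta,\theta,\phi)$ in \cite{Pas}.
Hence, when $0<k'<\infty$, our $D$ is the closure of the union $D_1\cup D_2\cup D_3$ by which she defines her polyhedron.
For the other values of $k'$ her construction has to be modified, and our definition of $D$, unchanged, provides the modification.

\section{Main theorem}\label{sec:main}

\subsection{Statement}

\begin{theo}[Pasquinelli \cite{Pas}]\label{thm:main}
Let $\Gamma$ be one of the thirteen groups.
Then $\Gamma$ is discrete and $D$ is a fundamental domain for it: the images of $D$ cover $\hc$ and have disjoint interiors.
Moreover
\[
\Gamma=\left\langle
\begin{array}{l}K,Q,B_1,\\ B_2,R_0,A_0\end{array}\colon
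\begin{array}{l}
B_1^p=B_2^p=R_0^{p'}=A_0^{k'}=(Q^{-1}K)^k=(R_0K)^l=I,\\
(A_0B_2B_1)^{l'}=Q^{2d}=I,\quad Q=B_1R_0=R_0B_2=B_2^{-1}QB_1,\\
R_0^{-1}A_0R_0=A_0=K^{-2},\quad B_2K=KB_1
\end{array}\right\rangle,
\]
where a relation is omitted if its parameter is negative or infinite.
When a parameter is negative (respectively infinite), each ridge listed next to it below collapses to a point of $\hc$ (respectively $\partial\hc$).
\[
\begin{array}{|c|l|}
\hline
d&F(Q,Q^{-1})\\
l&F(K,R_0^{-1}),\ F(K^{-1},R_0)\\
l'&F(A_0,B_2^{-1}),\ F(B_2,B_1^{-1}),\ F(A_0^{-1},B_1)\\
k'&F(A_0,A_0^{-1})\\ \hline
\end{array}
\]
\end{theo}

The last assertion is Proposition \ref{prop:collapse}.
Indeed, for $j=0,1,2,3$ the ridge $w_j=0$ lies between the walls of $(P,P^{-1})$, $(J,R_2^{-1})$, $(R_2,R_1^{-1})$ and $(R_1,J^{-1})$ respectively.
It is governed by $d$, $l$ or $l'$ according as its weight is $a$, $b$ or $c$.
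The ridge of type III for the pair $a,c$ lies between the walls of $(J,P)$ in $C_2$ and of $(P^{-1},J^{-1})$ in $C_1$, and it is governed by $k'$.
Translating by \eqref{eq:names} gives the table.
When a ridge of $D$ belongs to several pieces, it collapses to the same point in each.
This is because a jump of $c$ preserves a coincidence of its centre with other centres, and $P$ fixes $z_0,z_2,z_3$ up to renumbering.

\begin{rk}
The rule by parameter is the one explained after the theorem in \cite{Pas}.
The table by lattice in the first arXiv version has two misprints.
Its last row should refer to $(10,10,5)$, $(12,12,6)$ and $(18,18,9)$, and the row above it omits $F(A_0,B_2^{-1})$.
\end{rk}

\subsection{Cycles}

Consider composable words in the moves, modulo cancellation of inverses and the relations (I)--(IV) of Lemma \ref{lem:rel}.
We impose (III) and (IV) whenever $n$ is positive and finite; the table of parameters shows that $n$ then satisfies the hypotheses of the lemma.
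These classes of words are the arrows of a groupoid with objects $\mathbf 1,\mathbf 2,\mathbf 3$.
Let $G$ be its group of arrows from $\mathbf 3$ to $\mathbf 3$.
By Lemma \ref{lem:rel}, each arrow defines an isometry, and $G$ maps onto $\Gamma$.

\begin{lemma}\label{lem:pres}
The group $G$ has the presentation in Theorem \ref{thm:main}.
\end{lemma}

\begin{proof}
A presentation of $G$ is obtained by setting equal to $I$ the arrows of a spanning tree.
We take $R_1$ from $\mathbf 3$ and $R_2$ from $\mathbf 2$.
Write $m^{(j)}$ for the move $m$ from the ordering $\mathbf j$, and put
\[
B_1=R_1^{(1)},\quad R_0=R_1^{(2)},\quad B_2=R_2^{(3)},\quad Q=P^{(1)},\quad K=J^{(1)},\quad A_0=J^{(2)}.
\]
Up to inversion and cyclic permutation, relations (I) and (II) are $J^3=I$, which gives $A_0K^2=I$, and the following.
\[
\begin{array}{|c|c|c|c|}
\hline
&\text{from }\mathbf 1&\text{from }\mathbf 2&\text{from }\mathbf 3\\ \hline
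P=R_1R_2&Q=B_1R_0&P^{(2)}=I&Q=R_0B_2\\
PR_1=R_2P&QB_1=B_2Q&R_2^{(1)}=R_0&P^{(3)}=Q\\
JR_1=R_2J&KB_1=B_2K&A_0R_0=R_0A_0&J^{(3)}=K\\ \hline
\end{array}
\]
Four of the entries eliminate the unnamed generators, as in \eqref{eq:names}, and we have substituted them in the other five.

Relations (III) are powers of $R_1$, $R_2$ and $P^{-1}J$.
For the pairs of labels $bc$, $bb$, $ab$ and $ac$ they give, in this order,
\[
B_1^p=B_2^p=I,\qquad R_0^{p'}=I,\qquad (Q^{-1}K)^k=I,\qquad A_0^{k'}=I .
\]
Relation (IV) for the label $a$ is $P^{3d}=I$, which gives $Q^{2d}=I$.
For a label in position 1 it is a power of $R_2R_1J$, and the other positions give cyclic permutations of this word.
From $\mathbf 1$ and $\mathbf 3$ we get $(R_0K)^l=I$.
From $\mathbf 2$ we get $(B_2B_1A_0)^{l'}=I$, which is conjugate to the stated relation.
\end{proof}

\subsection{Tessellation}

From now on $\hc$ is the plane of the ordering $\mathbf 3$, and $C$ is the disjoint union of $C_1,C_2,C_3$.
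For an arrow $g$ starting at $\mathbf 3$, the \emph{tile} of $g$ is the set of $x\in\hc$ with $gx\in C$.
The \emph{open tile} is the set where $gx\in C^\circ$.

Let $X$ be the set of pairs $(g,x)$ with $gx\in C$, where $(g,x)$ is identified with $(mg,x)$ whenever $gx$ and $mgx$ are paired.
Write $[g,x]$ for a class, and define $\Phi\colon X\to\hc$ by $\Phi[g,x]=x$.
The distance between two points of $X$ is the infimum of the lengths of chains joining them, where each step stays in one tile and is measured by the distance of $\hc$.

\begin{lemma}\label{lem:complete}
The space $X$ is a complete metric space.
If $\xi=[g,x]$ and $\varepsilon$ is small, the $\varepsilon$-ball about $\xi$ consists of the points $[g',y]$ with $[g',x]=\xi$ and $\dist(x,y)<\varepsilon$.
Such a point is at distance $\dist(x,y)$ from $\xi$.
\end{lemma}

\begin{proof}
The class of $\w=gx$ is finite, by Proposition \ref{prop:ridges}(d).
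Choose $\varepsilon=\varepsilon(\w)$ so that the $\varepsilon$-ball about each point of the class contains no other point of the class, and meets none of the closed sets $C\cap m^{-1}C$ that miss its centre.
By induction along a chain from $\xi$ of length less than $\varepsilon$, every identification used in the chain is also valid at $x$.
This gives the description of the ball, and shows that $\dist$ is a metric.
It also shows that two distinct points $[g,x]$ and $[g'',y]$ with $gx=g''y=\w$ are at least $\varepsilon(\w)$ apart.

In the unit ball model, the function $\lambda=\log(E/\area)$ is the sum of $-\log(1-|y|^2)$ and a smooth function on the closed ball.
So it is proper and Lipschitz for the hyperbolic metric.
It takes equal values at paired points, so $[g,x]\mapsto\lambda(gx)$ is a Lipschitz function on $X$.

Now let $[g_n,x_n]$ be a Cauchy sequence.
Then $\lambda(g_nx_n)$ is bounded, so after passing to a subsequence $g_nx_n$ tends to some $\w\in C$.
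The distance from $[g_n,x_n]$ to $[g_n,g_n^{-1}\w]$ tends to zero.
The latter points thus form a Cauchy sequence, and by the first paragraph it is eventually constant.
\end{proof}

\begin{lemma}\label{lem:local}
If $gx\notin Z$, then $\Phi$ is a local homeomorphism at $[g,x]$.
\end{lemma}

\begin{proof}
We use Proposition \ref{prop:ridges}(b) and (c).
The claim is clear if $gx$ is on no wall.
If it is on one wall, then near $x$ the tiles of $g$ and $mg$ are half-spaces with the same boundary, and by \eqref{eq:E} they lie on opposite sides of it.

At a ridge point, leave the tile through one of its two walls, then leave the next tile through its other wall, and continue.
This produces a sequence of wedges around the ridge, each sharing a wall with the next and lying on the opposite side of it.
For a ridge point of type I, II, III or IV, the moves used spell the relation with the same number, or its inverse.
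So the sequence closes up after $4$, $3$, $n$ or $3n$ steps respectively, and the total dihedral angle is a positive multiple of $2\pi$.

In types I and II there are at most four angles, each less than $\pi$, so the total is $2\pi$.
In type III it is $n(\pi-a_0-a_1)=2\pi$.
In type IV, three consecutive angles are $\delta_1+\delta_3$, $\delta_2+\delta_1$ and $\delta_3+\delta_2$, so by \eqref{eq:delta} the total is $2n(\pi-a_0-a_*)=2\pi$.

Thus the wedges go round the ridge exactly once.
By Lemma \ref{lem:complete}, $\Phi$ maps a small closed ball about $[g,x]$, which is compact, bijectively onto a closed ball about $x$.
\end{proof}

\begin{prop}\label{prop:global}
The tiles cover $\hc$, and the open tiles of distinct arrows are disjoint.
\end{prop}

\begin{proof}
Let $\Sigma=\bigcup_gg^{-1}Z$.
By Proposition \ref{prop:ridges}(a), it lies in a countable union of points and smooth arcs.
So the union of the geodesic rays from a given point through the other points of $\Sigma$ has three-dimensional Hausdorff measure zero.
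Recall that a closed set with this property has connected and dense complement in $\hc\cong\mathbb R^4$.

Let $X_0\subset X$ be the open set where $\Phi$ is a local homeomorphism.
By Lemma \ref{lem:local}, it contains $\Phi^{-1}(\hc\setminus\Sigma)$.
For $\xi\in X_0$, let $U_\xi$ be the set of $y$ such that the geodesic segment from $\Phi(\xi)$ to $y$ lifts to a path in $X_0$ starting at $\xi$.
Let $s_\xi(y)$ be the endpoint of this lift.
As for any local homeomorphism, $U_\xi$ is open and $s_\xi$ is a continuous section of $\Phi$.

By Lemma \ref{lem:complete}, the lift of a half-open segment is 1-Lipschitz, so it converges in $X$.
Hence a lift can be continued until the segment meets $\Sigma$.
The complement of $U_\xi$ therefore lies in the union of the rays from $\Phi(\xi)$ through $\Sigma$.
It follows that every finite intersection of the sets $U_\xi$ is connected and non-empty.

Write $\xi\approx\eta$ if $s_\xi=s_\eta$ on $U_\xi\cap U_\eta$.
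By connectedness, this holds as soon as the two sections agree at one point.
Since triple intersections are non-empty, $\approx$ is an equivalence relation.
Its classes are open, because $s_\xi(\Phi\eta)=\eta=s_\eta(\Phi\eta)$ for $\eta$ near $\xi$.
So each component of $X_0$ lies in one class.
By Proposition \ref{prop:angles}(c), the open tiles are connected, and those of $g$ and $mg$ are joined in $X_0$ through a point on a single wall.
Hence all the open tiles lie in one class.

If $x$ is in the open tiles of $g$ and $g'$, then $\xi=[g,x]$ and $\eta=[g',x]$ satisfy $\xi=s_\xi(x)=s_\eta(x)=\eta$.
Points of $C^\circ$ are paired with nothing, so $g=g'$.

Finally, given $y\in\hc$, choose a point of an open tile which is not on a ray from $y$ through $\Sigma$.
The half-open segment from this point to $y$ lifts, and the lift converges to a point of $X$ above $y$.
So $y$ lies in a tile.
\end{proof}

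\begin{proof}[Proof of Theorem \ref{thm:main}]
The arrows starting at $\mathbf 3$ are $g$, $R_1g$ and $R_2^{-1}g$, for $g\in G$.
The union of these three tiles is $g^{-1}D$, and the three open tiles are dense in it.
By Proposition \ref{prop:global}, the sets $g^{-1}D$ cover $\hc$, and their interiors are disjoint for distinct $g\in G$.
In particular $G\to\Gamma$ is an isomorphism, $\Gamma$ is discrete, and $D$ is a fundamental domain.
Lemma \ref{lem:pres} gives the presentation, and the collapsing of ridges was proved after the statement.
\end{proof}

\end{document}
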